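\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\PSU}{\operatorname{U}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bs}{\backslash}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Extending generating pairs]{Extending generating pairs of simple groups
to Beauville structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every generating pair of a sufficiently large finite non-abelian
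simple group is one half of an unmixed Beauville structure, unless the group is
$\PSL_2(q)$, $\PSL_3(p)$ for a Fermat prime $p$, or $\PSU_3(p)$ for a Mersenne
prime $p$. These are true exceptions. In alternating and classical groups of
large rank the other half can be given any hyperbolic type. This proves a
conjecture of Garion and Penegini, with a bound on the rank which is linear in
the prescribed orders.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An unmixed Beauville surface is a quotient $(X_1\times X_2)/G$, where
$X_1,X_2$ are $G$-Galois coverings of the projective line of genus at least
two, each branched over three points, and the diagonal action of the finite
group $G$ is free. See \cite{BCG} for background.

For $x,y\in G$ let $\Sigma(x,y)$ be the set of conjugates of powers of $x$, $y$
and $xy$. Such a surface is given by an \emph{unmixed Beauville structure},
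that is, by two generating pairs $(x_1,y_1)$, $(x_2,y_2)$ of $G$ with
$$\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=\{1\}.$$
The \emph{type} of $(x,y)$ is the triple $(a,b,c)$ of orders of $x,y,xy$. It is
\emph{hyperbolic} if $1/a+1/b+1/c<1$.

Guralnick and Malle \cite[Thm.~1.1]{GM} proved that $\fA_5$ is the only finite
non-abelian simple group without such a structure. See
Fairbairn--Magaard--Parker \cite{FMP} for an independent proof covering
quasisimple groups, and Garion--Larsen--Lubotzky \cite{GLL} for groups of large
order. These proofs choose both pairs. Our first result shows that one pair can
nearly always be given in advance. Say that a generating pair \emph{extends} if
it is the first pair of an unmixed Beauville structure.

\begin{thm}\label{thm:ext}
Let $G$ be a finite non-abelian simple group of sufficiently large order. Then
every generating pair of $G$ extends if and only if $G$ is none of the groups
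$$\PSL_2(q),\qquad \PSL_3(p)\ \ (p\text{ a Fermat prime}),\qquad
  \PSU_3(p)\ \ (p\text{ a Mersenne prime}).$$
\end{thm}

In large rank we can prescribe the type of the second pair as well. Let
$\kappa(m)\le m$ be the sum of the maximal prime power divisors of $m$. For
$\tau=(a,b,c)$ put $\kappa(\tau)=\max\{\kappa(a),\kappa(b),\kappa(c)\}$.

\begin{thm}\label{thm:type}
There is an absolute constant $C$ with the following property. Let $\tau$ be a
hyperbolic type and $n\ge C\kappa(\tau)$. Let $G$ be $\fA_n$, or a simple
classical group over any finite field with natural module of dimension $n$.
Then for all $x_1,y_1\in G$ there is a generating pair $(x_2,y_2)$ of $G$ of
type $\tau$ with $\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=\{1\}$.
\end{thm}

Applying this twice, first with $x_1=y_1=1$, we obtain:

\begin{cor}\label{cor:GP}
Let $\tau_1,\tau_2$ be hyperbolic types and $n\ge C\max_i\kappa(\tau_i)$. Then
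$\fA_n$ and all finite simple classical groups of dimension $n$ admit unmixed
Beauville structures of type $(\tau_1,\tau_2)$.
\end{cor}

Garion and Penegini proved this for $\fA_n$ with an unspecified bound on $n$,
and conjectured it for classical groups of large enough rank
\cite[Thm.~1.2 and Conj.~1.7]{GP}. Jones and Pierro \cite{JP} treated
$\tau_1=\tau_2=(2,3,7)$ for the special linear groups.

For alternating groups our bound is best possible up to the value of $C$,
whatever the types, because $\fA_n$ has no element of order $m$ when
$n<\kappa(m)$. Linear growth is needed for classical groups too: if $q$ is a
primitive root modulo the prime $\ell$, then $\ell$ does not divide
$|\PSL_n(q)|$ for $n<\ell-1$. We do not compute $C$, and we do not settle the
finitely many groups left out of Theorem~\ref{thm:ext}.

In bounded rank we rely on results of \cite{GM} about triples of regular
semisimple elements. In large rank we alter a permutation representation of a
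triangle group on many copies of a bounded piece of its coset diagram. Joining
coset diagrams goes back to Higman and Conder, see Everitt \cite{Ev}.
Lucchini, Tamburini and Wilson \cite{LT,LTW} obtained classical Hurwitz groups
by modifying permutation matrices. Our way of separating conjugacy classes is
a linear version of the fixed point count in \cite{GP}.

Section~\ref{sec:bounded} deals with groups of Lie type of bounded rank.
Section~\ref{sec:twist} gives a generation criterion, and
Section~\ref{sec:tri} constructs the actions to which it applies. Both
theorems are deduced in Section~\ref{sec:large}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of bounded rank}\label{sec:bounded}

Call a conjugacy class $C$ of a finite group \emph{generating} if the group is
generated by some $x,y\in C$ with $(xy)^{-1}\in C$.

\begin{lem}\label{lem:four}
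Let $g_1,\dots,g_4\ne1$ be elements of prime power order in generating classes
of $G$, and let $P_i\le\langle g_i\rangle$ have prime order. If no cyclic
subgroup of $G$ contains conjugates of $P_i$ and $P_j$ with $i\ne j$, then
every generating pair of $G$ extends.
\end{lem}

\begin{proof}
For a given pair $(x,y)$, some $P_i$ has no conjugate in $\langle x\rangle$,
$\langle y\rangle$ or $\langle xy\rangle$. Take the second pair from the class
of $g_i$.
\end{proof}

Let $\bG$ be a simple simply connected algebraic group of rank $r\ge2$ with a
Steinberg map $\sigma$. Put $\hat G=\bG^\sigma$ and $G=\hat G/Z(\hat G)$. Let
$q$ be the absolute value of the eigenvalues of $\sigma$ on the cocharacter
lattice of a $\sigma$-stable maximal torus. In this section $q$ is large in
terms of $r$, and implied constants depend only on $r$. We write
$\PSL_3^+=\PSL_3$ and $\PSL_3^-=\PSU_3$.

For classes $C_1,C_2,C_3$ of $\hat G$ and fixed $x\in C_1$, the number of
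$y\in C_2$ with $(xy)^{-1}\in C_3$ is
\begin{equation}\label{eq:frob}
 \frac{|C_2||C_3|}{|\hat G|}\sum_{\chi\in\operatorname{Irr}(\hat G)}
 \frac{\chi(C_1)\chi(C_2)\chi(C_3)}{\chi(1)}.
\end{equation}
Irreducible characters have values $O(1)$ on regular semisimple elements
\cite[Thm.~5.4]{GM}, and $\sum_{\chi\ne1}\chi(1)^{-1}\to0$ as $q\to\infty$
\cite[Thm.~1.1]{LS}. We need a form of \cite[Cor.~6.13]{GM} which is uniform in
the class and the characteristic.

\begin{lem}\label{lem:regss}
Every class $C$ of regular semisimple elements of $\hat G$ of prime order
$\ell>3$, with $\ell\nmid|Z(\bG)|$, is generating.
\end{lem}

\begin{proof}
Let $\mathbf C$ be the $\bG$-class containing $C$, so
$C=\mathbf C\cap\hat G$, and let
$V=\{(x,y)\in\mathbf C^2\mid(xy)^{-1}\in\mathbf C\}$. By
\cite[Thms.~6.5 and~6.11]{GM}, $V$ is irreducible of dimension
$v=2\dim\bG-3r\ge\dim\bG+2$, and for each $m$ a generic pair in $V$ generates a
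group containing a possibly twisted $\bG(q')$ with $q'>m$. By \eqref{eq:frob},
$|V\cap\hat G^2|=(1+o(1))q^v$.

We use the following facts from Larsen--Pink \cite[Thm.~0.5, \S\S3--4]{LP}; see
also \cite[\S5]{BGGT}. There is a constructible family $\mathcal H$ of proper
closed subgroups, depending only on the root system, such that a proper
subgroup of $\hat G$ either lies in a member of $\mathcal H$ or normalizes a
subfield subgroup $\bG^{\sigma_0}$, with $\sigma$ a proper power of $\sigma_0$.
No member of $\mathcal H$ contains $\bG(q')$ for large $q'$. Finally, a
subvariety of $\bG^2$ of dimension $e$ and bounded complexity has $O(q^e)$
points in $\hat G^2$.

The pairs in $V$ lying in a member of $\mathcal H$ thus form a constructible
set of bounded complexity which is not dense in $V$. It has $O(q^{v-1})$ points
in $\hat G^2$. There are $O(\log q)$ classes of subfield subgroups, with
parameters $q_0\le q^{1/2}$. Elements of $C$ normalizing $\bG^{\sigma_0}$ lie
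in it, as $\ell\nmid|Z(\bG)|$. By \eqref{eq:frob} for $\bG^{\sigma_0}$, each
class accounts for $O((q/q_0)^{\dim\bG}q_0^v)=O(q^{v-1})$ pairs. So some pair
generates.
\end{proof}

\begin{lem}\label{lem:torus}
There is $\ell_0=\ell_0(r)>7$ with the following property. Suppose that $G$ is
not of type $^2B_2$ or $^2G_2$, and that a prime $\ell\ge\ell_0$ divides
$q^2-1$. If $G=\PSL_3^\eps(q)$, suppose that $\ell\mid q-\eps$. Then every
generating pair of $G$ extends.
\end{lem}

\begin{proof}
We first find a maximal torus of $\bG$ containing a subgroup
$A\cong(\ZZ/\ell)^2$ of $\hat G$ on which no root is trivial.

Suppose that $G$ is not of type $^2F_4$, and that $\ell\mid q-\delta$ with
$\delta=\pm1$. Take a maximally split torus if $\delta=1$, and its twist by the
longest Weyl group element otherwise. On its cocharacter lattice $\sigma$ acts
as $\delta q\phi$ for a diagram automorphism $\phi$. By our hypotheses $\phi$
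has at least two orbits on the nodes. So the lattice of $\phi$-fixed
cocharacters has rank at least two, and it contains the sum of the positive
coroots. Evaluating at $\ell$th roots of unity gives $A$.

In type $^2F_4$ the map $\sigma$ acts as an involution on the cocharacter
lattice modulo $\ell$ of a maximally split torus. Its fixed space has dimension
two, and gives $A$. Indeed, for a root $\alpha$ the character $\alpha\circ\sigma$
is a multiple of a root of the other length, so
$\alpha+\alpha\circ\sigma\not\equiv0\pmod\ell$.

All but $O(1)$ of the $\ell+1$ subgroups of order $\ell$ of $A$ are generated
by regular elements, and their fusion is controlled by the Weyl group. For
large $\ell$ four of them are therefore pairwise non-conjugate. Now apply
Lemmas~\ref{lem:four} and~\ref{lem:regss}.
\end{proof}

St\o rmer's theorem \cite{St} says that the largest prime divisor of $m(m+1)$
tends to infinity with $m$. Hence so does that of $q^2-1$ with $q$.
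Lemma~\ref{lem:torus} thus leaves only four families to consider.

\begin{prop}\label{prop:SzRee}
Theorem~\ref{thm:ext} holds for $^2B_2(Q)$ and $^2G_2(Q)$, where $Q=q^2$.
\end{prop}

\begin{proof}
In $^2G_2(Q)$ each of the numbers $Q\pm1$, $Q\pm\sqrt{3Q}+1$ has a prime
divisor $\ell>3$, and is the centralizer order of the elements of order $\ell$
\cite{Wa}. These four primes satisfy the hypotheses of Lemmas~\ref{lem:four}
and~\ref{lem:regss}.

In $^2B_2(Q)$ the numbers $Q-1$, $Q\pm\sqrt{2Q}+1$ give three classes in the
same way. As centralizers of involutions are $2$-groups, it remains to show
that a class $C$ of elements of order~$4$ is generating. We use the subgroups
and characters found in \cite{Su}. Fix $x\in C$; its centralizer has order $2Q$.
Two complex conjugate characters take purely imaginary values on $C$, and
their terms in \eqref{eq:frob} cancel. All other values are $0,\pm1$. So there
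are $(1+o(1))Q^3/4$ elements $y\in C$ with $(xy)^{-1}\in C$.

The Borel subgroup containing $x$ has at most $Q^2$ of them. There are $O(Q)$
torus normalizers containing $x$, each of order $O(Q)$. For each subfield,
$x$ lies in $O(Q/Q_0)$ subgroups $^2B_2(Q_0)$, each containing $O(Q_0^3)$ of
our elements by \eqref{eq:frob}. Since $Q_0\le Q^{1/3}$, some $y$ generates $G$
together with $x$.
\end{proof}

\begin{prop}\label{prop:A2}
Theorem~\ref{thm:ext} holds for the groups $\PSL_3^\eps(q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:torus} we may assume that all prime divisors of $q-\eps$ are
less than $\ell_0$. By St\o rmer's theorem the characteristic $p$ and some
prime divisor of $q+\eps$ then exceed~$7$. Put $d=\gcd(3,q-\eps)$. The group
$\hat G=\SL_3^\eps(q)$ has $d$ classes of regular unipotent elements. These
elements have order $p$ and centralizer order $dq^2$, and are conjugate to all
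their non-trivial powers.

We claim that each such class $C$ is generating. By \cite{SF}, irreducible
characters have values $0,\pm1$ on $C$, except that for $d=3$ there are three
triples of characters of degree $(1+o(1))q^3/3$, each triple taking the values
$(2q+\eps)/3$, $(\eps-q)/3$, $(\eps-q)/3$. So the sum in \eqref{eq:frob} is
$d+o(1)$, and for fixed $x\in C$ there are $(1+o(1))q^4/d$ elements $y\in C$
with $(xy)^{-1}\in C$.

The maximal overgroups of $x$ are parabolic subgroups and normalizers of
$\operatorname{SO}_3(q)$ or of subfield subgroups $\SL_3^\pm(q_0)$ \cite{BHR}.
Two unipotent elements of $\SL_2$ with unipotent product lie in a common Borel
subgroup. So in the parabolic case $y$ lies in the unique Sylow $p$-subgroup
containing $x$, of order $q^3$. There are $O(q)$ orthogonal overgroups, each
with $O(q^2)$ unipotent elements. For each $q_0\le q^{1/2}$ there are
$O(q^2/q_0^2)$ subfield overgroups, each containing $O(q_0^4)$ of our elements.
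The total is $O(q^3\log q)$, and the claim follows.

Primes $\ell>3$ dividing $q+\eps$ and $q^2+\eps q+1$ give two regular
semisimple classes, with centralizer orders $q^2-1$ and $q^2+\eps q+1$ in
$\hat G$. If $d=3$ we now have five classes for Lemma~\ref{lem:four}. If $d=1$
and $q-\eps$ has an odd prime divisor $\ell$, a fourth class is given by the
eigenvalues $\zeta,1,\zeta^{-1}$ with $\zeta$ of order $\ell$. Its centralizer
order is $(q-\eps)^2$, so the lemma applies again.

There remains the case that $q-\eps$ is a power of $2$, that is, $q=p$ is a
Fermat prime for $\eps=1$, or a Mersenne prime for $\eps=-1$. Here $d=1$. By
\eqref{eq:frob} there are $x,y$ of orders $q^2+\eps q+1$ and $q^2-1$ with $xy$
regular unipotent. They generate $G$, as the only maximal overgroup of $x$ is
the normalizer of $\langle x\rangle$. Now $\langle x\rangle$ or
$\langle y\rangle$ contains a Sylow $\ell$-subgroup for every odd $\ell\ne p$,
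and $G$ has one class of involutions. So transvections are the only elements of
prime order outside $\Sigma(x,y)$. As $G$ has no elements of order $p^2$, a
second pair would consist of transvections. But two transvections fix a common
non-zero vector. Thus $(x,y)$ does not extend.
\end{proof}

\begin{prop}\label{prop:A1}
Theorem~\ref{thm:ext} holds for the groups $\PSL_2(q)$.
\end{prop}

\begin{proof}
All triples of traces of $x,y,xy$ occur in $\SL_2(q)$ \cite[Thm.~1]{Mac}. So
there is a pair of type $((q-1)/d,(q+1)/d,p)$, where $d=\gcd(2,q-1)$ and $p$ is
the characteristic. It generates, by Dickson's list of subgroups. If
$(x_2,y_2)$ extends it, then $x_2,y_2,x_2y_2$ are unipotent. All traces in the
group generated by their preimages then lie in $\FF_p$, so $q=p$. But in that
case all subgroups of order $p$ are conjugate, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
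\section{Twisting permutation representations}\label{sec:twist}

From now on groups act on the right, and $F=\langle x,y,z\mid xyz=1\rangle$ is
the fundamental group of the thrice punctured sphere $Y$. An $F$-set $X$
corresponds to a covering $Y_X\to Y$. Lengths and distances refer to the basis
$x,y$ of $F$.

\begin{defn}
A \emph{strip} is a transitive $F$-set $E$ such that
\begin{enumerate}
\item[(S1)] $E$ has an automorphism $\sigma$ of infinite order with finitely
 many orbits;
\item[(S2)] $E$ has no finite block of imprimitivity with more than one point;
\item[(S3)] $Y_E$ contains a one-holed torus; and
\item[(S4)] each of $x,y,z$ fixes a point of $E$.
\end{enumerate}
A \emph{copy} of $P\subseteq E$ in an $F$-set $X$ is an injection
$\iota:P\to X$ such that $\iota(ps)=\iota(p)s$ whenever $s\in\{x,y\}$ and
$p,ps\in P$.
\end{defn}

Fix a strip $E$. By (S1) and (S3), $Y_E$ contains three disjoint one-holed
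tori. Choose a non-separating simple closed curve in each. By (S1) and (S4),
each $s\in\{x,y,z\}$ fixes two points $p_s\ne p_s'$. Join the corresponding
punctures by an arc. These six curves can be taken disjoint, with connected
complement. Co-orient them and label them by a basis $t_1,t_2,t_3,u_x,u_y,u_z$
of a free group $\Phi$.

For $e\in E$ and $g\in F$ let $\varphi(e,g)\in\Phi$ record the crossings of the
lift of $g$ starting at $e$. Then
$$\varphi(e,gh)=\varphi(e,g)\varphi(eg,h),$$
and each function $\varphi(\cdot,g)$ has finite support. Represent $s$ by a
path, a small circle around a puncture, and the reverse path. This gives
finitely supported functions $f_s:E\to\Phi$ with
\begin{equation}\label{eq:local}
 \varphi(e,s)=f_s(e)\,\delta_s(e)\,f_s(es)^{-1}\qquad(s=x,y,z),
\end{equation}
where $\delta_s$ is $u_s$ at $p_s$, is $u_s^{-1}$ at $p_s'$, and is trivial
elsewhere. Fix $e_0\in E$, and let $K$ be the kernel of the action on $E$.

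\begin{lem}\label{lem:kernel}
The homomorphism $\varphi(e_0,\cdot):K\to\Phi$ is surjective.
\end{lem}

\begin{proof}
The stabilizer $H$ of $e_0$ maps onto $\Phi$, because the complement of the
curves is connected. The group $F/K$ centralizes $\sigma$, so it embeds in some
$\ZZ\wr\mathfrak S_d$. Hence $H=K\langle h_1,\dots,h_r\rangle$ for finitely
many $h_i$. Choose $g\in F$ with $e_0g=e_0\sigma$. Then $e_0g^j=e_0\sigma^j$
and $g$ normalizes $H$. So we may replace the $h_i$ by the $g^jh_ig^{-j}$. For
large $j$ we have $\varphi(e_0\sigma^j,h_i)=1$ for all $i$, and these elements
map to $1$.
\end{proof}

Choose a subgroup $\Lambda=\langle k_1,\dots,k_6\rangle$ of $K$ mapping onto
$\Phi$. Let $Q\subset E$ be a finite set containing $e_0$ and the supports of
the functions $f_s$, $\delta_s$, $\varphi(\cdot,s^{\pm1})$ and
$\varphi(\cdot,k_i)$. By (S2), for each $B\subseteq Q$ with $|B|>1$ there is
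$g_B\in F$ with
$$\emptyset\ne B\cap Bg_B\ne B.$$
Let $l\ge2$ bound the lengths of all $k_i$ and $g_B$. A \emph{window} of $E$ is
a finite connected subset $P$ containing all points at distance at most $2l$
from $Q$. Note that it is chosen independently of any finite group.

Let $X=X'\sqcup X''$ be a union of two finite $F$-sets. Form the orthogonal sum
$V$ of spaces $V_\omega$, $\omega\in X$, where $V_\omega$ is a copy of $V'$ for
$\omega\in X'$ and of $V''$ for $\omega\in X''$. We allow the following cases,
with $X''=\emptyset$ except in the last:
\begin{itemize}
\item $V'=\QQ$;
\item $V'$ is a line over a finite field, with the zero form or a
 non-degenerate hermitian form;
\item $V'$ is a finite symplectic plane;
\item $V'$ is a finite hyperbolic quadratic plane, and $V''$ is a
 non-degenerate quadratic space over the same field.
\end{itemize}
For $I\subseteq X$ let $\Cl(I)$ be the alternating group on $I$ in the first
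case, and otherwise the group $\SL$, $\operatorname{SU}$, $\operatorname{Sp}$
or $\Omega$ of $\sum_{\omega\in I}V_\omega$. It acts trivially on the remaining
summands. Permutations of $X'$ and of $X''$ act on $V$ by permuting the
summands. Even ones are products of commutators of isometries, so lie in
$\Cl(X)$.

\begin{prop}\label{prop:twist}
Suppose that $F$ acts by even permutations on $X'$ and on $X''$, and that its
orbit lengths on $X'$ have greatest common divisor $1$. Suppose that $X$
contains disjoint copies of a window $P$, at least one in each orbit, and that
$m$ of them lie in $X'$, where $m\ge7$ and $m!>2|X|^2$. Let
$v_x,v_y,v_z\in\fA_m$. Then there is an epimorphism $\rho:F\to\Cl(X)$ such
that, for $s=x,y,z$, the element $\rho(s)$ is conjugate to a permutation of $X$
obtained from $s$ by letting $v_s$ and $v_s^{-1}$ act on two disjoint sets of
$m$ fixed points of $s$ in $X'$.
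\end{prop}

\begin{proof}
Let $\iota_j$, $j\in M$, be the copies, and $\pi:F\to\Cl(X)$ the permutation
representation. For $p\in P$ put $I_p=\{\iota_j(p)\mid j\in M\}$ and
$S_p=\Cl(I_p)$. The $S_p$ are naturally identified with one quasisimple group
$S\ge\fA_m$, and they generate the direct product $S^P\le\Cl(X)$.

Define $\theta:\Phi\to S$ by sending $u_s$ to $v_s$, sending $t_1,t_2$ to a
generating pair of $S$, and $t_3$ to an element to be chosen. For a function
$f:E\to\Phi$ supported in $P$ write $[f]=\theta\circ f\in S^P$. Define $\rho$ by
requiring
\begin{equation}\label{eq:rho}
 \rho(g)=[\varphi(\cdot,g)]\,\pi(g)
\end{equation}
for $g=x,y$. If $g$ has length at most $l$ and $f$ is supported within distance
$l$ of $Q$, then $\pi(g)[f]\pi(g)^{-1}=[e\mapsto f(eg)]$. By induction
\eqref{eq:rho} holds for all $g$ of length at most $l$. Now \eqref{eq:local}
gives $\rho(s)=[f_s][\delta_s]\pi(s)[f_s]^{-1}$, which is the assertion about
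$\rho(s)$. Each $\pi(k_i)$ fixes $I_p$ pointwise for $p\in Q$, so commutes with
$S^Q$. Hence \eqref{eq:rho} also holds on $\Lambda$. It remains to choose
$\theta(t_3)$ so that $H:=\rho(F)$ equals $\Cl(X)$.

\smallskip
\emph{Step 1: $H\cap S^Q$ projects onto $S_{e_0}$.}
The epimorphisms $\Lambda\to S/Z(S)$ induced by $\theta\varphi(e_0,\cdot)$ have
different kernels for different cosets $\theta(t_3)Z(S)$, since an automorphism
fixing a generating pair is trivial. This gives more than $|X|^2$ kernels. On
the other hand $\pi(\Lambda)$ has at most $\log_2(|X|!)\le|X|^2$ normal
subgroups with non-abelian simple quotient, as it maps onto the product of
these quotients. So we can choose $\theta(t_3)$ such that
$\Lambda_1=\Lambda\cap\ker\pi$ has non-central image in $S$. This image is
normal, hence equals $S$. By \eqref{eq:rho}, $\rho(\Lambda_1)\le S^Q$.

\smallskip
\emph{Step 2: $H$ contains $S^P$ and $\pi(F)$.}
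Let $B\subseteq Q$ be minimal such that $N=H\cap S^B$ projects onto some factor
$S_p$. Let $p'\in B\setminus\{p\}$. By minimality, the kernel of the projection
$N\to S_{p'}$ has proper normal, hence central, image in $S_p$. So the image of
$N$ in $S_{p'}$ has $S/Z(S)$ as a quotient, and must be $S_{p'}$. Thus $N$
projects onto all its factors.

Suppose that $|B|>1$, and put $g=g_B$. By \eqref{eq:rho}, $N^{\rho(g)}$ lies in
$S^{Bg}$ and projects onto all factors. As $S$ is perfect, $[N,N^{\rho(g)}]$ is
a subgroup of $H\cap S^{B\cap Bg}$ with the same property. This contradicts
minimality. So $S_p\le H$. Since $P$ is connected, conjugation by
$\rho(x)^{\pm1}$ and $\rho(y)^{\pm1}$ gives $S^P\le H$. Then $\pi(F)\le H$ by
\eqref{eq:rho}.

\smallskip
\emph{Step 3: $H$ contains the alternating group on $X'$.}
The $3$-cycles on $X'$ which lie in $H$ generate the product of the alternating
groups on the parts of an $F$-invariant partition of $X'$. One part contains
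$I_p\cap X'$, which meets every $F$-orbit in $X'$. So each such orbit maps onto
the set of parts, and the number of parts divides every orbit length. Hence
there is only one part. This finishes the alternating case.

\smallskip
\emph{Step 4: $H=\Cl(X)$.}
Fix $I\subset X'$ of size $6$, and let $\omega\in X\setminus I$. Some translate
$I_pg$ contains $\omega$, and $\Cl(I_pg)\le H$ by Step~2. By Step~3 we can move
six other points of this translate onto $I$ while fixing $\omega$. So
$\Cl(I\cup\{\omega\})\le H$. These subgroups generate $\Cl(X)$. In the linear
case this is seen from elementary matrices. Otherwise take a hyperbolic pair
$e,f$ in $\sum_{\omega\in I}V_\omega$. The unipotent radical $R_e$ of the
stabilizer of $\langle e\rangle$ is an extension of the additive group
$\langle e,f\rangle^\perp$ by a possibly trivial normal subgroup of
transvections lying in $\Cl(I)$. The images of the groups
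$R_e\cap\Cl(I\cup\{\omega\})$ span $\langle e,f\rangle^\perp$, so $R_e\le H$.
Likewise $R_f\le H$, and these two opposite radicals generate $\Cl(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Actions of triangle groups}\label{sec:tri}

In this section $(a,b,c)$ is hyperbolic with $a\le b\le c$, and $\Delta$ is the
quotient of $F$ by the relations $x^a=y^b=z^c=1$.

\begin{prop}\label{prop:supply}
There are finitely many strips with windows, and absolute constants
$C_1,\eps_1>0$, with the following property. For each $(a,b,c)$ one of these
windows $P$ is such that for all $n\ge C_1c$ there is an action of $\Delta$ on
$n$ points by even permutations, whose orbit lengths have greatest common
divisor $1$, and which contains at least $\eps_1n$ disjoint copies of $P$, at
least one in each orbit.
\end{prop}

It suffices to find, for some absolute $\eps>0$, $\Delta$-sets $D_0,\dots,D_J$
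such that
\begin{enumerate}
\item[(D1)] $|D_j|=d+j$, where $1\le d\le c/\eps$ and $J\ge\eps d$;
\item[(D2)] all $D_j$ have the same sign character; and
\item[(D3)] each $D_j$ contains at least $\eps d$ disjoint copies of $P$, at
 least one in each orbit.
\end{enumerate}
Indeed, write $n=Nd+r$ with $N$ even and $1\le r\le2d$. If $C_1$ is large then
$N\ge2+2/\eps$. So $r=j_1+\dots+j_N$ with $j_1=0$, $j_2=1$ and $0\le j_i\le J$.
The disjoint union of the $D_{j_i}$ is as required.

We first treat a single triangle group, acting on the hyperbolic plane $\HH$.

\begin{lem}\label{lem:scott}
Let $H_1,H_2\le\Delta$ be finitely generated of infinite index, and let
$K_i\subset H_i\bs\HH$ be compact. Then for some subgroup $H$ of finite index,
$K_1$ and $K_2$ embed disjointly in $H\bs\HH$, compatibly with the projections
to $\Delta\bs\HH$.
\end{lem}

\begin{proof}
Let $\tilde K_i$ be the preimage of $K_i$ in $\HH$. As $H_i$ is of the second
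kind, there is a half-plane $\Pi_i$ disjoint from $\tilde K_i$ and from its own
translates under $H_i\setminus\{1\}$. Since $\Delta$ is cocompact, after
translating $(H_2,\tilde K_2,\Pi_2)$ by an element of $\Delta$ we may assume
that $\Pi_1\cup\Pi_2=\HH$. The usual ping-pong argument shows that $K_1,K_2$
embed disjointly in $\langle H_1,H_2\rangle\bs\HH$.

Choose a compact subset of $\HH$ covering $K_1$ and $K_2$. Only finitely many
of its $\Delta$-translates meet it. By Scott \cite{Sc}, a finitely generated
subgroup of $\Delta$ is an intersection of subgroups of finite index. So we may
take $H\ge\langle H_1,H_2\rangle$ of finite index containing none of the
corresponding elements outside $\langle H_1,H_2\rangle$.
\end{proof}

\begin{lem}\label{lem:fixed}
For each $(a,b,c)$ there are a strip, a window $P$ and $\Delta$-sets $D_0,D_1$
satisfying {\rm(D1)--(D3)}, with $\eps$ depending on $(a,b,c)$.
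\end{lem}

\begin{proof}
Let $\Gamma$ be a torsion-free normal subgroup of finite index in $\Delta$, of
genus $g$. Then $\Delta/\Gamma$ acts faithfully and symplectically on
$\Gamma/[\Gamma,\Gamma]$. For a large prime $r$ and
$N=[\Gamma,\Gamma]\Gamma^r$ we get
$$\Delta/N\cong\FF_r^{2g}\rtimes\Delta/\Gamma\le\FF_r^{2g}\rtimes\SL_{2g}(r).$$
This defines a transitive $\Delta$-set $A_r$ of size $r^{2g}$. The action is by
even permutations, as the group on the right is perfect. Each of $x,y,z$ has
order prime to $r$, so fixes a point. Their non-trivial powers fix at most
$r^{2g-1}$ points. If $\Delta_1$ is a point stabilizer, the genus $g_1$ of
$\Delta_1\bs\HH$ therefore satisfies $2g_1-2\ge r^{2g}(1/42-3/r)>0$.

Fix one such $r$, and regard $W=\Hom(\Delta_1,\QQ)$ as the space of
$\Delta_1$-invariants in $\Hom(N,\QQ)$. The elements of $\Delta$ fixing $W$
pointwise form an overgroup of $\Delta_1$ of the same genus $g_1\ge2$. By the
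Riemann--Hurwitz formula it equals $\Delta_1$. No element acts on $W$ as $-1$,
because $\Delta_1$ has odd index. Avoiding finitely many proper subspaces of
$W$, we find an epimorphism $\chi:\Delta_1\to\ZZ$ with $\chi^h\ne\pm\chi$ on
$N$ for all $h\notin\Delta_1$.

Put $H=\ker\chi$ and $E=H\bs\Delta$. Then (S1) and (S4) are clear. The class
$\chi$ is dual to a simple closed curve. The complement of that curve contains
a one-holed torus, which lifts, so (S3) holds. If $H$ has finite index in
$H'\le\Delta$, then $H'\cap N=H\cap N$, so $H'$ preserves $\chi|_N$ up to sign.
Thus $H'\le\Delta_1$, whence $H'=H$. This proves (S2). Let $P$ be a window of
$E$.

Now let $r$ be any large prime, and take an annulus around a non-separating
simple closed curve $\gamma$ in $Y_{A_r}$. It lifts to the quotient of $\HH$ by
a cyclic group. The graph of $P$ lifts to the quotient by the group generated
by its loops. Lemma~\ref{lem:scott} yields a finite transitive $\Delta$-set
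$B_r$ whose surface contains both, disjointly. Cut $Y_{A_r}$ and $Y_{B_r}$
along the two copies of $\gamma$ and reglue crosswise. We obtain a covering of
$Y$ with the same ramification as $A_r\sqcup B_r$. It is connected, since
$\gamma$ does not separate $Y_{A_r}$. So it comes from a transitive
$\Delta$-set $B_r'$ of size $|B_r|+r^{2g}$, which contains a copy of $P$ and
has the same sign character as $B_r$.

Take two large primes $r,r'$ and positive integers with
$ir^{2g}-i'r'^{2g}=1$. Then $D_0=iB_r\sqcup i'B'_{r'}$ and
$D_1=iB_r'\sqcup i'B_{r'}$ are as required.
\end{proof}

For large $c$ we need a uniform construction. Put $w=xy=z^{-1}$. We view an
$F$-set as a bipartite ribbon graph. Its edges are the points, its black and
white vertices are the cycles of $x$ and $y$, and its faces are the cycles of
$w$. A \emph{bundle} is a maximal sequence $e_1,\dots,e_\mu$ with
$e_ix=e_{i+1}$ and $e_iw=e_i$ for $i<\mu$. So it consists of parallel edges
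separated by faces of length one. In all graphs below each edge lies in a
unique finite bundle, and $w$ moves $e_\mu$ and $e_1y=(e_1x^{-1})w$. We use two
operations, both leaving $x$ unchanged.

\smallskip
\emph{Switching.} Let $e$ be the first edge of a bundle and $f$ the last edge
of a bundle, such that $e$ and $e'=fx^{-1}$ are distinct fixed points of $w$.
Conjugate $y$ by the transposition $(e,f)$. Since $fy=e'$, this replaces $w$
by $w\,(ey,e')(e,f)$.

\emph{Opening.} Let $e$ be the first edge of a bundle with at least two edges.
Adjoin a point $*$ fixed by $F$, and conjugate $y$ by $(e,*)$. This replaces
$w$ by $w\,(ey,*)(e,*)$. Afterwards $x$ fixes $*$ and $y$ fixes $e$.

\smallskip
Each operation inserts two fixed points of $w$ into non-trivial cycles of $w$.
Hence it preserves transitivity, and old bundles can only split. Copies of a
window which avoid the bundles involved are unaffected.

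Consider the following periodic graphs, each with distinguished bundles $B_j$,
$j\in\ZZ$.
\begin{itemize}
\item $E_a^\circ$ is $\ZZ$, where $iy=i-1$ and $x$ has the cycles
 $B_j=(aj+1,\dots,aj+a)$.
\item $E_\infty^\circ$ arises from $\ZZ$ with $ix=iy=i+1$ by replacing each
 edge $j$ by a bundle $B_j$ of two edges.
\item $E_{a,b}^\circ$, for $b\ge3$, is a plane graph built on a two-way
 infinite path. At the $j$th white vertex attach a path of length three, and
 double its last edge to form $B_j$. Then add pendant edges until all old black
 and white vertices have degrees $a$ and $b$. Everything is attached on the
 same side of the infinite path.
\end{itemize}
To \emph{decorate} four consecutive bundles $B_j$ means to switch between the
first two and to open the third. Let $E_a,E_\infty,E_{a,b}$ be obtained by
decorating $B_{4j+1},\dots,B_{4j+4}$ for all $j$.

\begin{lem}
The $F$-sets $E_a$, $E_\infty$ and $E_{a,b}$ are strips.
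\end{lem}

\begin{proof}
Conditions (S1) and (S4) are clear. Consider one switch, and contract a path of
undoubled edges joining the white ends of the two bundles if these differ.
After the switch the pairs $\{e,ex\}$ and $\{e',f\}$ alternate around the white
vertex. They form two closed curves crossing exactly once, which gives (S3).

If a finite block meets an infinite cycle of $g\in F$, then no non-trivial
power of $g$ stabilizes it. So it has at most one point in each infinite cycle
of $g$, and none in a finite cycle. In $E_a$ and $E_\infty$ the element $y$ has
exactly one infinite cycle, and (S2) follows. In $E_{a,b}$ the element $w$ has
exactly two, one on each side of the path. Non-trivial finite blocks would have
size two, and would define an automorphism interchanging these cycles. But only
one of them contains fixed points of $x$.
\end{proof}

Fix a window $P$ in each of these strips. Except in $E_{2,b}$, some vertex is
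incident with both a pendant edge and a face of length one. We take $P$ large
enough to contain this configuration. Choose a multiple $\lambda$ of $4$,
depending on the strip, such that $P$ and its neighbours lie in the segment
belonging to $\lambda/4$ consecutive periods. A copy of the corresponding
undecorated segment is a \emph{run}. Decorating a run produces a copy of $P$.

\begin{lem}\label{lem:complete}
Let $P$ be the window of $E_a$, $E_\infty$ or $E_{a,b}$. Let $X$ be a finite
transitive $F$-set on which $x^a=y^b=1$ and $w$ has just one non-trivial cycle,
of length $L$. Suppose that $X$ contains $N+1$ disjoint copies of $P$, and that
$w$ has $R$ fixed points in bundles disjoint from them. If
\begin{equation}\label{eq:room}
 L\le(1-\eta)c,\qquad L+2R\ge(1+\eta)c,\qquad \eta c\ge4,
\end{equation}
then there are transitive $\Delta$-sets $D_j$, for
$0\le j\le J=\lfloor\eta c/4\rfloor$, which have the same sign character, have
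sizes $d+j$ with $d\le|X|+c$, and contain $N$ disjoint copies of $P$.
\end{lem}

\begin{proof}
Put $c'=c$ if $L\equiv c\pmod2$. Otherwise put $c'=c-1$ if $ab$ is even, and
$c'=c+1$ if $ab$ is odd. In the last case $w$ is an even permutation, so $L$ is
odd and $c$ is even. With $h=(c'-L)/2$ we have $J\le h$ and $h+J\le R$.

Perform $h-J+j$ openings and $J-j$ switches in bundles disjoint from the copies
of $P$. This uses at most $h+J$ fixed points. It is possible because any two
remaining fixed points allow a switch, either between two bundles or within
one. The long face now has length $c'$, and there are $|X|+h-J+j$ points.

If $c'\ne c$ we sacrifice one copy of $P$. For $c'=c-1$, attach a new pendant
edge to a black vertex of degree one if $a$ is even, and to a white one
otherwise. For $c'=c+1$, move a pendant edge from the long face into a face of
length one at the same vertex. In either case the long face gets length $c$,
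and we have created one $2$-cycle, in a generator whose prescribed order is
even. So the result $D_j$ is a $\Delta$-set. The cycle types of $x$ and $y$
depend on $j$ only through their numbers of fixed points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:supply}]
We choose constants $a_0,b_0,c_0$ in this order, starting with $a_0=24\lambda$
for the $\lambda$ of $E_\infty$.

\emph{Case 1: $b\ge b_0\ge100$.} Put $k=\lceil3c/(4b)\rceil$ and $B=kb$, so
that $3c/4\le B\le3c/2$. Divide $\{1,\dots,B\}$ into $k$ white intervals of
length $b$. From left to right lay out black intervals of length $a$ as long as
they fit, inserting a black singleton whenever the next interval would end at
one of $b,2b,\dots,(k-1)b$. If at most $a/2$ points remain, make them black
singletons. Otherwise complete them to a black interval of length $a$ by fewer
than $a/2$ new points, which are white singletons. Let $x$ cycle each black
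interval upwards, and let $y$ cycle each white interval downwards.

Only at the last point do a black and a white interval end together. So the
graph is a tree with its edges replaced by bundles, namely by the non-empty
intersections of black and white intervals. Thus $w$ has one non-trivial cycle,
whose length $L$ is the number of bundles. Apart from the at most $a/2$ final
singletons there are at most $B/a+2k$ bundles. Since $2\le a\le B$,
$$L\le B/a+a/2+2k-1\le B/2+2k\le0.52B\le0.78c.$$
The number $R$ of fixed points of $w$ is at least $B-L$, so
$L+2R\ge1.48B\ge1.11c$.

If $a<a_0$ we use the strip $E_a$. Each white interval contains at least
$b/a-2$ consecutive black intervals of length $a$. For large $b_0$ this gives
at least $B/(2a\lambda)$ disjoint runs.

If $a\ge a_0$ we use $E_\infty$. A bundle with $\mu>2t\lambda$ edges can be cut
into $t\lambda$ bundles of two edges and one further bundle. Reverse the order
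of these pieces at the white vertex. In the underlying graph this replaces one
edge by an odd number of edges along which $x$ and $y$ act as $i\mapsto i+1$,
so $w$ acts as $i\mapsto i+2$. That graph therefore still has one face, and we
have created $t$ runs. At most $3B/a$ bundles cover at least $B/2$ points, so
there is room for at least $B/(4\lambda)-3B/a\ge B/(8\lambda)$ runs.

In both situations take $\lfloor\eps c\rfloor+2$ runs and decorate them. Each
run changes the size, $L$, and the number of fixed points in bundles disjoint
from the copies of $P$ by amounts bounded in terms of the strip. Only finitely
many strips occur. So for small $\eps$ and large $b_0$ the size is at most
$3c$, and \eqref{eq:room} holds with $\eta=1/10$. Lemma~\ref{lem:complete}
gives (D1)--(D3), after decreasing $\eps$.

\emph{Case 2: $b<b_0$ and $c\ge c_0$.} Here $b\ge3$, and we use $E_{a,b}$. Take
the part of $E_{a,b}^\circ$ belonging to $k$ consecutive white vertices of the
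infinite path, with pendant edges at its two ends. This is a tree with $k$
doubled edges, so $R=k$ and $L=\alpha k+O(1)$ for some $\alpha=\alpha(a,b)$.
For $k=\lfloor c/(\alpha+1)\rfloor$ we get
$$L=c-k+O(1),\qquad L+2R=c+k+O(1).$$
Decorate $\lfloor\eps c\rfloor+2$ disjoint runs. For small $\eps$ and large
$c_0$, Lemma~\ref{lem:complete} applies with $\eta=1/(2\alpha+2)$, and we
conclude as before.

\emph{Case 3: $c<c_0$.} Apply Lemma~\ref{lem:fixed} to these finitely many
triples.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating and classical groups}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Replace each entry of $\tau$ by its largest prime power divisor if that is at
least $7$. The other entries divide $60$, and we keep them. The new triple
$\tau'$ is hyperbolic, because the reciprocals of any two entries of a
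hyperbolic triple sum to at most $5/6$. Its entries are at most
$60\kappa(\tau)$. We may assume that they are increasing: rotating a triple
$(x,y,z)$, or replacing it by $(y^{-1},x^{-1},z^{-1})$, permutes the type and
preserves $\Sigma$.

Let $V$ be the natural module of $G$, or the rational permutation module of
$\fA_n$. We regard odd-dimensional orthogonal groups in characteristic $2$ as
symplectic. We write $V$ as in Section~\ref{sec:twist}, taking $X'$ and $X''$
from Proposition~\ref{prop:supply} for $\tau'$. Unless $V$ is a quadratic space
with non-zero anisotropic part, take $X''=\emptyset$ and $|X'|=n/\dim V'$.
Otherwise let $V''$ be that anisotropic part. Take $|X''|\equiv1\pmod4$ within
$4$ of $n/8$, and $|X'|=(n-|X''|\dim V'')/2$. The Witt group of a finite field
has exponent dividing $4$, so the resulting space is isometric to $V$. In all
cases $|X'|\ge n/4$. For large $C$ the hypotheses of
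Proposition~\ref{prop:twist} hold, with $m\ge\eps_1n/4\ge8\kappa(\tau)$.

Let $s\in\{x,y,z\}$, and let $o$ be the corresponding entry of $\tau$. Choose
$v_s\in\fA_m$ with $2k_u$ cycles of length $u$ for each maximal prime power
divisor $u$ of $o$, where $k_u\in\{1,2,3,4\}$, and with no other non-trivial
cycles. Let $\rho$ be given by Proposition~\ref{prop:twist}. Then $\rho(s)$ has
order exactly $o$.

For $g\in\operatorname{GL}(V)$ let $\nu(g)$ be the smallest codimension of an
eigenspace of $g$ over the algebraic closure. It is invariant under conjugation
and scalar multiplication, and $\nu(g^i)\le\nu(g)$. So it is an invariant of
conjugacy classes of cyclic subgroups of $G$. For a permutation of the
summands $V_\omega$ of prime order $\ell$, the fixed space is a largest
eigenspace. Each $\ell$-cycle thus contributes $(\ell-1)\dim V_\omega$ to
$\nu$, in every characteristic.

Let $u$ be the power of a prime $\ell$ exactly dividing $o$, with $u>1$. The
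$(o/\ell)$th power of $v_s$ is non-trivial precisely on its $u$-cycles. Hence
$\nu(\rho(s)^{o/\ell})$ is positive, increases strictly with $k_u$, and is
independent of all the other choices of multiplicities. The set
$\Sigma(x_1,y_1)$ contains at most three classes of subgroups of order $\ell$.
So we can choose $k_u$ to avoid their values of $\nu$.

Do this for all $s$ and $\ell$, and let $x_2,y_2$ be the images of
$\rho(x),\rho(y)$ in $G$. They generate $G$. They have type $\tau$, as no
$\rho(s)^{o/\ell}$ is scalar. Finally, $\Sigma(x_1,y_1)$ and $\Sigma(x_2,y_2)$
share no element of prime order, so their intersection is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Theorem~\ref{thm:type} with $\tau=(2,3,7)$ covers the alternating and classical
groups with $n\ge7C$. By the classification, all but finitely many of the other
non-abelian simple groups are of Lie type of bounded rank. For these the result
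follows from Lemma~\ref{lem:torus}, St\o rmer's theorem and
Propositions~\ref{prop:SzRee}--\ref{prop:A1}.
\end{proof}

\end{document}
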